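\documentclass[runningheads,a4paper,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Cert}{\mathit{Cert}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\pslp}{\textup{PSLP}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{Deciding structural liveness without deciding reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Petri net is structurally live if some initial marking makes it live.
Jan\v{c}ar (2016) proved this property decidable, also when only a given
set of transitions is required to be live. His proof, and the later one
via the home-space problem, both rely on the decidability of Petri net
reachability.

We give a short proof that uses only Dickson's lemma, Euler's theorem on
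closed paths, and the decidability of Presburger arithmetic. The resulting
algorithm runs in elementary time, which improves the known Ackermannian
bound.
\end{abstract}

\section{Introduction}

Liveness is one of the basic correctness properties of systems modelled by
Petri nets: whatever has happened so far, each transition can still be
performed in the future. For a given initial marking, checking liveness is
as hard as the \emph{reachability} problem~\cite{Hack}. The decidability
of reachability is a deep theorem, and the problem admits no primitive
recursive algorithm~\cite{CO,L21}.

In the \emph{structural} liveness problem we are free to choose the
initial marking. Best and Esparza~\cite{BE} listed its decidability as
open, and Jan\v{c}ar~\cite{J} established it, for the more general partial
version; see also~\cite{JP}, which adds EXPSPACE-hardness. His proof
combines a reachability algorithm with Leroux's theorem that semilinear
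reachability sets are computable~\cite{L13P}. A second proof follows from
the solution of the home-space problem by Jan\v{c}ar and Leroux~\cite{JL}.
It also calls a reachability algorithm, and gives an Ackermannian upper
bound. For conservative nets, Jan\v{c}ar, Leroux and
Val\r{u}\v{s}ek~\cite{JLV} obtained EXPSPACE-completeness by replacing
runs with virtual runs, in which token counts may be negative. Their
argument depends on reversibility, which live nets lack in general.

Here we prove the general theorem directly. The task is to decide if some
marking cannot reach the downward closed set $\calD$ of markings in which
one of the given transitions is dead. We distinguish places with few
tokens, which form a finite control graph, from places with many tokens,
and we over-approximate runs by flows in the graph. This yields a
Presburger condition that is obviously sufficient for avoiding $\calD$. We
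show that if some marking avoids $\calD$, then some marking satisfies the
condition, for one of finitely many graphs. The point is that flows need
not be realized exactly. We may produce surplus tokens, as long as they
land in places where they do not take us out of $\calD$.

Several of the techniques are borrowed. The reformulation via $\calD$ is
from~\cite{J}, and the saturation arguments are the standard ones for
coverability~\cite{ACJT}. Separating few from many tokens by a hierarchy
of thresholds goes back to Rackoff~\cite{R}; our Lemma~\ref{lem:list} is a
variant of Leroux's extractors and bottom
configurations~\cite{L13R,L22S}. Turning positive circulations into runs
is familiar from Kosaraju's work~\cite{K}, and adding up runs above a
fixed marking from Leroux's transformer relations~\cite{L12}. The closest
predecessors are~\cite{L13R,L22C,JLV}, where such graphs and linear
constraints describe reversible behaviour. What appears to be new is the
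test~(\ref{eq:cert}) and the argument, in Lemmas~\ref{lem:pump}
and~\ref{lem:cert}, that it suffices without any reversibility.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:main}
contains the whole decidability proof. Section~\ref{sec:rem} adds some
remarks, including the elementary upper bound.

\section{Basic definitions}\label{sec:def}

We put $\Nat=\{0,1,2,\dots\}$. Vectors are added and compared
component-wise. A set $X\subseteq\Nat^k$ is \emph{downward closed} if
$0\leq x\leq y\in X$ implies $x\in X$; the complements of such sets are
\emph{upward closed}. Graphs are directed, may have loops and parallel
edges, and paths may repeat vertices and edges.

\subsubsection*{Nets.}
A \emph{net} $N=(P,T,W)$ consists of disjoint finite sets $P$ of
\emph{places} and $T$ of \emph{transitions}, and of weights
$W:(P\times T)\cup(T\times P)\to\Nat$. We write $d=|P|$, and $w$ for the
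least positive integer that bounds all weights. A \emph{marking}
$M\in\Nat^P$ puts $M(p)$ \emph{tokens} in each place $p$. The
\emph{effect} of $t\in T$ is the vector $\Delta(t)\in\mathbb{Z}^P$ given
by $\Delta(t)(p)=W(t,p)-W(p,t)$.

\subsubsection*{Reachability.}
If $M(p)\geq W(p,t)$ for all $p$, then $t$ is \emph{enabled} in $M$, and
we have the \emph{step} $M\trans{t}M+\Delta(t)$. A \emph{run}
$M\trans{u}M'$, where $u\in T^*$, is a possibly empty sequence of
consecutive steps; we then say that $M$ \emph{can reach} $M'$, as well as
any set containing $M'$. Runs are \emph{monotonic}: $M\trans{u}M'$ implies
$M+\delta\trans{u}M'+\delta$ for $\delta\in\Nat^P$. By $\Reach(X)$ we
denote the set of markings reachable from elements of $X$. A set is a
\emph{home space} for $M$ if every marking reachable from $M$ can reach
it.

\subsubsection*{Liveness.}
A transition is \emph{dead} in $M$ if $M$ cannot reach any marking that
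enables it. A set $T'\subseteq T$ is \emph{live} in $M$ if $M$ cannot
reach the set
\[
\calD_{T'}=\{M'\in\Nat^P\mid \text{some } t\in T'\text{ is dead in }M'\}.
\]
As a running example we take a net with one place, where $t_1$ removes $2$
tokens and returns $4$, while $t_2$ removes $3$ tokens and returns $1$.
Here $\calD_T=\{0,1\}$, and $T$ is live exactly in the markings
$2,4,6,\dots$

\subsubsection*{The decision problem.}
An instance of the \emph{partial structural liveness problem} ($\pslp$) is
a net $N$ with a set $T'\subseteq T$, and the question is whether $T'$ is
live in at least one marking. Structural liveness is the case $T'=T$.

\section{Structural liveness is decidable by means of flows}
\label{sec:main}

This section is devoted to a new proof of the main theorem of~\cite{J}:

\begin{theorem}\label{th:main}
$\pslp$ is decidable.
\end{theorem}

We use three classical facts.
\begin{itemize}
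\item
\emph{Dickson's lemma.} Every infinite sequence in $\Nat^k$ has an
infinite subsequence along which each coordinate is constant or strictly
increasing. Hence every subset of $\Nat^k$ has finitely many minimal
elements, and every ascending chain of upward closed sets stabilizes.
\item
\emph{Euler's theorem.} Let the edges of a finite strongly connected graph
have positive integer multiplicities, such that at each vertex the
incoming and the outgoing multiplicities have the same sum. Then from any
vertex there is a closed path that uses each edge exactly as often as its
multiplicity says.
\item
\emph{Presburger's theorem.} The first-order theory of $(\Nat,+)$ is
decidable. We call a set \emph{constructible} if we can compute a formula
of this theory that defines it. Emptiness and equality of such sets can
thus be tested.
\end{itemize}

We fix an instance $N,T'$ and put $\calD=\calD_{T'}$. A marking is
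\emph{good} if it cannot reach $\calD$; so we have to decide if a good
marking exists. Note that all markings reachable from a good marking are
good.

\begin{proposition}\label{prop:dead}
The set $\calD$ is downward closed and constructible.
\end{proposition}

\begin{proof}
For $t\in T'$, let $X_i$ be the set of markings that can reach a marking
enabling $t$ in at most $i$ steps. The sets
$X_0\subseteq X_1\subseteq\cdots$ are constructible, and upward closed by
monotonicity. Hence we can find $i$ such that $X_i=X_{i+1}$. Then the
chain is constant from $i$ on, and $t$ is dead exactly in the complement
of $X_i$. The set $\calD$ is the union of these complements over
$t\in T'$. \qed
\end{proof}

\subsubsection*{Runs give rise to flows.}
For $I\subseteq P$, let $G_I$ be the graph with the vertex set
$\Nat^{P\smallsetminus I}$ that has an edge $(s,t,s')$ whenever
$s\trans{t}s'$ in the net obtained from $N$ by deleting the places of $I$.
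When $I$ is understood, $\ov{M}$ denotes the restriction of a marking $M$
to $P\smallsetminus I$. Every run from $M$ projects to a path from
$\ov{M}$. Since a step removes at most $w$ tokens from a place, we also
have a partial converse:
\begin{quote}
\emph{Lifting.} If $M(p)\geq wk$ for all $p\in I$, then every path from
$\ov{M}$ of length at most $k$ is the projection of a run from $M$. In
this run each place loses at most $wk$ tokens.
\end{quote}

A \emph{component} is a finite bottom strongly connected component of some
$G_I$. In other words, it is a triple $C=(I,V,E)$ where $V$ is a finite
nonempty set of mutually reachable vertices of $G_I$ that no edge leaves,
and $E$ is the set of all edges starting in $V$. In each component we fix
a \emph{root} $q\in V$. Up to the end of the proof of
Lemma~\ref{lem:cert} we work with one component $C$.

A \emph{flow} from $s\in V$ to $s'\in V$ is a vector $\varphi\in\Nat^E$
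such that
\[
\sum_{e\text{ ends in }v}\varphi(e)\;-\sum_{e\text{ starts in }v}\varphi(e)
\;=\;[v=s']-[v=s]\qquad\text{for all }v\in V,
\]
where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. It is a
\emph{circulation} if $s=s'$, and it is \emph{positive} if
$\varphi(e)\geq1$ for all $e\in E$. Its \emph{size} and \emph{effect} are
\[
|\varphi|=\sum_{e\in E}\varphi(e)
\qquad\text{and}\qquad
\Delta(\varphi)=\sum_{e=(v,t,v')\in E}\varphi(e)\,\Delta(t).
\]
If $\varphi\leq\varphi'$ are two flows from $s$ to $s'$, then
$\varphi'-\varphi$ is a circulation. A run from $M$ to $M'$ with
$\ov{M}\in V$ projects to a path inside $C$. By counting the occurrences
of edges we get \emph{the flow of the run}; it goes from $\ov{M}$ to
$\ov{M'}$ and has the effect $M'-M$.

\subsubsection*{Circulations can be realized up to surplus tokens.}
Consider the set
\[
S=\{(x,y,\psi)\in\Nat^P\times\Nat^P\times\Nat^E\mid
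\psi\text{ is a circulation and }y=x+\Delta(\psi)\},
\]
and call its finitely many minimal nonzero elements \emph{atoms}. As $S$
is defined by homogeneous linear equations, subtracting an atom from an
element of $S$ above it gives an element of $S$. Hence every element of
$S$ is a sum of atoms. The set of atoms is constructible, so we can
compute the least $h\geq1$ such that $|\psi|\leq h$ for all atoms
$(x,y,\psi)$. We put
\[
K_C=w\,(|E|+1)\,h,
\qquad
R_C=\{M\mid \ov{M}=q\text{ and }M(p)\geq K_C\text{ for all }p\in I\}.
\]

\begin{lemma}\label{lem:pump}
Let $M,M'\in R_C$ be such that $M'-M$ is the effect of a circulation
$\psi$, and let $\gamma$ be a positive circulation with
$\Delta(\gamma)\geq0$. Then $M$ can reach a marking $M'+\delta$ where
$0\leq\delta\leq k\,\Delta(\gamma)$ for some $k\in\Nat$.
\end{lemma}

\begin{proof}
We first shrink $\gamma$. Write $(0,\Delta(\gamma),\gamma)\in S$ as a sum
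of atoms. Their first parts are $0$, so their circulations have
nonnegative effects. Keep at most $|E|$ of the summands so that each edge
is still used. Their circulations add up to a positive circulation
$\gamma'$ with $|\gamma'|\leq|E|\,h$ and
$0\leq\Delta(\gamma')\leq\Delta(\gamma)$.

Let $B$ be the least element of $R_C$, and write $(M-B,M'-B,\psi)\in S$ as
a sum of atoms $(x_i,y_i,\psi_i)$, $i=1,\dots,k$. Each $\psi_i+\gamma'$ is
a positive circulation of size at most $(|E|+1)h$. Euler's theorem turns
it into a closed path from $q$, which lifts to a run from $B$ by the
choice of $K_C$. The transition sequence $u_i$ of this run can be
performed from any marking $\geq B$, and has the effect
$y_i-x_i+\Delta(\gamma')$. All the markings
\[
M_i=B+\sum_{j\leq i}y_j+\sum_{j>i}x_j+i\,\Delta(\gamma')
\qquad(0\leq i\leq k)
\]
are $\geq B$. Therefore
$M=M_0\trans{u_1}M_1\trans{u_2}\cdots\trans{u_k}M_k
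=M'+k\,\Delta(\gamma')$. \qed
\end{proof}

\subsubsection*{Some good markings are certified by flows.}
We define the set of markings \emph{certified} by $C$ as
\begin{equation}\label{eq:cert}
\begin{aligned}
\Cert_C=\{M\in R_C\mid{}&\text{there is no }Y\in\calD\cap\Reach(R_C)
\text{ such that}\\
&Y-M\text{ is the effect of a flow from }q\text{ to }\ov{Y}\,\}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:sound}
There is $\ell\in\Nat$ such that each marking in $\Reach(R_C)$ is
reachable from some element of $R_C$ in at most $\ell$ steps. The set
$\Cert_C$ is constructible, and all its elements are good.
\end{proposition}

\begin{proof}
Let $X_i$ be the constructible set of markings reachable from $R_C$ in at
most $i$ steps. Like $R_C$, it is closed under adding tokens to the places
of $I$, and $\ov{M}\in V$ for all $M\in X_i$. For each of the finitely
many values of $\ov{M}$ we thus get an ascending chain of upward closed
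subsets of $\Nat^I$. Hence we can find $\ell$ with $X_\ell=X_{\ell+1}$,
and then $X_\ell=\Reach(R_C)$. Together with Prop.~\ref{prop:dead}, this
makes~(\ref{eq:cert}) a Presburger formula. Finally, if $M\in R_C$ has a
run to some $Y\in\calD$, then the flow of this run shows that
$M\notin\Cert_C$. \qed
\end{proof}

In the running example, $I=P$ gives a component with one vertex and two
loops, and the effects of flows are the even integers. We have
$\Reach(R_C)=\{1,2,3,\dots\}$, so $\calD\cap\Reach(R_C)=\{1\}$, and
$\Cert_C$ consists of the even numbers $\geq K_C$. Without the restriction
to $\Reach(R_C)$, nothing would be certified.

The next lemma is the core of the proof.

\begin{lemma}\label{lem:cert}
If $R_C$ is a home space for some good marking, then
$\Cert_C\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $M$ be such a marking; after performing a run we may assume
$M\in R_C$. We suppose $\Cert_C=\emptyset$ and show that $M$ can reach
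$\calD$, which is a contradiction.

Each edge of $C$ lies on a path from $q$ of length at most
$|V|\leq|E|+1$, and this path lifts to a run from any marking in $R_C$.
Starting from $M$, we can thus repeatedly use an edge of our choice and
return to the home space $R_C$. So for each $n\in\Nat$ there is a run from
$M$ to $R_C$ that uses every edge at least $n$ times. Its last marking is
not certified. Adding the flow that witnesses this to the flow of the run,
we get a marking $Y_n$ and a flow $\varphi_n$ from $q$ to $\ov{Y_n}$ such
that
\[
Y_n=M+\Delta(\varphi_n)\in\calD\cap\Reach(R_C)
\qquad\text{and}\qquad
\varphi_n(e)\geq n\ \text{ for all }e\in E.
\]
Take an infinite set $A$ of indices $\geq\ell$ (with $\ell$ from
Prop.~\ref{prop:sound}) along which each coordinate of $(Y_n,\varphi_n)$
is constant or strictly increasing. Along $A$, the vertex $\ov{Y_n}$ is
constant since $V$ is finite, and each $\varphi_n(e)$ is strictly
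increasing since $\varphi_n(e)\geq n$. Fix $m<m'$ in $A$. Then
$\gamma=\varphi_{m'}-\varphi_m$ is a positive circulation, and
$\Delta(\gamma)=Y_{m'}-Y_m\geq0$. Moreover,
\begin{equation}\label{eq:ray}
Y_m+k\,\Delta(\gamma)\in\calD\qquad\text{for all }k\in\Nat.
\end{equation}
Indeed, $\Delta(\gamma)$ is nonzero only in places where $Y_n$ grows along
$A$, so $Y_m+k\,\Delta(\gamma)\leq Y_n$ for large $n\in A$; and $\calD$
is downward closed.

By Prop.~\ref{prop:sound} there is a run $M'\trans{u}Y_m$ with $M'\in R_C$
that has at most $\ell\leq m$ steps. Its flow $\varphi$ therefore
satisfies $\varphi\leq\varphi_m$. Hence $\varphi_m-\varphi$ is a
circulation, with the effect $(Y_m-M)-(Y_m-M')=M'-M$. By
Lemma~\ref{lem:pump}, $M$ can reach some $M'+\delta$ with
$0\leq\delta\leq k\,\Delta(\gamma)$. Now
\[
M'+\delta\;\trans{u}\;Y_m+\delta\;\leq\;Y_m+k\,\Delta(\gamma),
\]
and thus $Y_m+\delta\in\calD$ by~(\ref{eq:ray}). So $M$ can reach $\calD$.
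\qed
\end{proof}

\subsubsection*{Finitely many components suffice.}
A vertex is \emph{$b$-small} if all its entries are less than $b$, and a
component is \emph{$b$-small} if all its vertices are. For $b\geq1$, each
$G_I$ has at most $b^d$ such vertices, so we can list the $b$-small
components. We compute thresholds $1=b_{d+1}\leq b_d\leq\dots\leq b_0$ by
\[
b_j=w\,(b_{j+1})^d+
\max\bigl(\{b_{j+1}\}\cup
\{K_C\mid C\text{ is a $b_{j+1}$-small component}\}\bigr),
\]
and we let $\calC$ be the finite set of $b_1$-small components.

\begin{lemma}\label{lem:list}
If there is a good marking, then for some $C\in\calC$ the set $R_C$ is a
home space for a good marking.
\end{lemma}

\begin{proof}
Let $U_j$ be the set of markings in which at least $j$ places hold at
least $b_j$ tokens each; so $U_0=\Nat^P$ and $U_{d+1}=\emptyset$. Take the
least $j\in\{0,\dots,d\}$ such that some good marking cannot reach
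$U_{j+1}$. Then every good marking can reach $U_j$. Hence there is a good
marking $M\in U_j$ that cannot reach $U_{j+1}$. Let $I$ consist of $j$
places $p$ with $M(p)\geq b_j$, and put $b=b_{j+1}$.

All vertices reachable from $\ov{M}$ in $G_I$ are $b$-small. Otherwise a
shortest path to a vertex that is not $b$-small has length at most $b^d$.
It lifts to a run from $M$ that leaves at least $b_j-wb^d\geq b$ tokens in
each place of $I$, and so ends in $U_{j+1}$, which is impossible.

Hence a path of length at most $b^d$ leads from $\ov{M}$ into a $b$-small
component $C=(I,V,E)$, which belongs to $\calC$. It lifts to a run from
$M$ to a good marking $M_0$ with $\ov{M_0}\in V$. We show that $R_C$ is a
home space for $M_0$. Any marking reachable from $M_0$ is good, so it can
reach some $M_1\in U_j$. Since $\ov{M_1}\in V$ is $b$-small and
$b\leq b_j$, the places with at least $b_j$ tokens in $M_1$ are exactly
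those of $I$. A shortest path from $\ov{M_1}$ to the root of $C$ lifts to
a run that leaves at least $b_j-wb^d\geq K_C$ tokens in each place of $I$.
This run ends in $R_C$. \qed
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:main}.}
We compute $\calC$, and we answer YES iff $\Cert_C\neq\emptyset$ for some
$C\in\calC$. By Prop.~\ref{prop:sound}, this test is effective, and the
answer YES implies that a good marking exists. Conversely, if a good
marking exists, then the answer is YES by Lemmas~\ref{lem:list}
and~\ref{lem:cert}. \qed

\section{Additional remarks}\label{sec:rem}

\subsubsection*{The algorithm is elementary.}
Its running time is bounded by a tower of exponentials of fixed height.
This follows from three known estimates, none of which was needed for
decidability.
\begin{itemize}
\item
Let $H$ be an integer matrix with $r$ rows, in each of which the absolute
values sum to at most $c$. Then the entries of any minimal nonzero
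solution $z\in\Nat^n$ of $Hz=0$ sum to at most $(1+c)^r$~\cite{P}.
\item
If $M$ can reach a marking $\geq M'$, then it can do so by a run whose
length is at most doubly exponential in the size of the net and of $M'$,
independently of $M$~\cite{R}.
\item
Presburger arithmetic is decidable in elementary time~\cite{O}.
\end{itemize}

We bound $h$ by the method of~\cite{L13R}. Let $v=|V|$, let $(x,y,\psi)$
be an atom, and decompose $\psi$ into simple cycles. These have length at
most $v$, so their effects lie in $F=\{-wv,\dots,wv\}^P$. Let $\lambda(f)$
count the cycles with the effect $f$. Then $(x,y,\lambda)$ is a nonzero
solution of the $d$ equations $y=x+\sum_{f\in F}\lambda(f)f$. It is
minimal, since a smaller one would select some of the cycles and yield a
nonzero element of $S$ strictly below the atom. Hence
\[
h\leq v\,\bigl(3+wv(2wv+1)^d\bigr)^d.
\]
A $b$-small component has $v\leq b^d$ and $|E|\leq|T|\,v$. For $d\geq1$ we
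thus get $b_j\leq\bigl(2w(|T|+1)\,b_{j+1}\bigr)^{O(d^3)}$. So all the
thresholds, and all $K_C$ for $C\in\calC$, are at most doubly exponential
in the size of $N$.

Rackoff's estimate directly bounds the number of iterations in
Prop.~\ref{prop:dead}. For Prop.~\ref{prop:sound}, consider the net with
the places $I\cup V$ that has one transition for each edge $(s,t,s')\in E$.
This transition moves a token from $s'$ to $s$, and in each $p\in I$ it
removes $W(t,p)$ tokens and returns $W(p,t)$. With one token on $V$, the
net simulates backwards the runs of $N$ that project into $C$. Arriving in
$R_C$ then means having the token in $q$ and at least $K_C$ tokens in each
place of $I$. So Rackoff's estimate bounds $\ell$ elementarily as well.
Altogether the algorithm decides elementarily many Presburger sentences of
elementary size.

\subsubsection*{Other target sets.}
All that we used about $\calD$ is stated in Prop.~\ref{prop:dead}. We have
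therefore shown how to decide, for any downward closed set given by a
Presburger formula, if every marking can reach it. Examples are the set of
deadlocks, and the set of markings in which \emph{all} transitions of $T'$
are dead; the latter gives the alternative notion of partial liveness
mentioned in~\cite{J}.

\subsubsection*{The remaining complexity gap.}
The algorithm does not decide if a \emph{given} marking is good, because a
good marking need not be certified. This is why it escapes the lower
bounds for reachability~\cite{CO,L21}; those bounds now imply that
reachability has no elementary reduction to $\pslp$. We leave open whether
the EXPSPACE lower bound of~\cite{JP} is tight for general nets, as it is
for conservative ones~\cite{JLV}.

\begin{thebibliography}{99}

\bibitem{ACJT}
Abdulla, P.A., \v{C}er\={a}ns, K., Jonsson, B., Tsay, Y.-K.:
Algorithmic analysis of programs with well quasi-ordered domains.
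Inf. Comput. 160 (2000)

\bibitem{BE}
Best, E., Esparza, J.:
Existence of home states in Petri nets is decidable.
Inf. Process. Lett. 116 (2016)

\bibitem{CO}
Czerwi\'nski, W., Orlikowski, {\L}.:
Reachability in vector addition systems is Ackermann-complete.
In: FOCS 2021

\bibitem{Hack}
Hack, M.:
The recursive equivalence of the reachability problem and the liveness
problem for Petri nets and vector addition systems.
In: 15th Annual Symposium on Switching and Automata Theory (1974)

\bibitem{J}
Jan\v{c}ar, P.:
Deciding structural liveness of Petri nets.
arXiv:1608.02327 (2016)

\bibitem{JL}
Jan\v{c}ar, P., Leroux, J.:
On the home-space problem for Petri nets and its Ackermannian complexity.
Log. Methods Comput. Sci. 20(4:23) (2024)

\bibitem{JLV}
Jan\v{c}ar, P., Leroux, J., Val\r{u}\v{s}ek, J.:
Structural liveness of conservative Petri nets.
Log. Methods Comput. Sci. 22(4:4) (2026)

\bibitem{JP}
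Jan\v{c}ar, P., Purser, D.:
Structural liveness of Petri nets is ExpSpace-hard and decidable.
Acta Informatica 56 (2019)

\bibitem{K}
Kosaraju, S.R.:
Decidability of reachability in vector addition systems.
In: STOC 1982

\bibitem{L12}
Leroux, J.:
Vector addition systems reachability problem (a simpler solution).
In: Turing-100 (2012)

\bibitem{L13P}
Leroux, J.:
Presburger vector addition systems.
In: LICS 2013

\bibitem{L13R}
Leroux, J.:
Vector addition system reversible reachability problem.
Log. Methods Comput. Sci. 9(1:5) (2013)

\bibitem{L21}
Leroux, J.:
The reachability problem for Petri nets is not primitive recursive.
In: FOCS 2021

\bibitem{L22S}
Leroux, J.:
State complexity of protocols with leaders.
arXiv:2109.15171 (2021)

\bibitem{L22C}
Leroux, J.:
Compiling Petri net mutual reachability in Presburger.
arXiv:2210.09931 (2022)

\bibitem{O}
Oppen, D.C.:
A $2^{2^{2^{pn}}}$ upper bound on the complexity of Presburger arithmetic.
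J. Comput. Syst. Sci. 16 (1978)

\bibitem{P}
Pottier, L.:
Minimal solutions of linear Diophantine systems: bounds and algorithms.
In: RTA 1991

\bibitem{R}
Rackoff, C.:
The covering and boundedness problems for vector addition systems.
Theor. Comput. Sci. 6 (1978)

\end{thebibliography}

\end{document}
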